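# Exponentially accurate equivalent media for disordered clusters of anisotropic inhomogeneities in the mesoscale regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how closely a disordered cluster of small particles can imitate a lossless homogeneous material for the Maxwell system, with all multiple scattering included. Let $K$ be the wave number in units of the particle spacing. For an ordinary random cluster, Rayleigh's law predicts extinction after a time of order $K^{-4}$. We prove that any cluster generated by a local rule from independent random variables can be modified on an arbitrarily small fraction of its sites so that, for all small $K$ at once, its long-wave response is that of a lossless homogeneous medium up to an error $\exp(-K^{-1/4})$. Beams then propagate with exponentially small diffuse scattering up to times $\exp(K^{-1/4})$. The shapes, anisotropy, finite contrast and volume fraction of the particles are arbitrary. We also estimate the far fields of finite samples and treat clusters distributed along a plane or a line. Conversely, for amorphous packings of equal dielectric balls, the error cannot be smaller than $\exp(-K^{-\Gamma})$, for some $\Gamma$, outside a small set of permittivities.

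**Keywords:** Maxwell system, multiple scattering, equivalent media, random media, transparency.

**AMS subject classification:** 35Q61, 35B27, 78A48, 60K37.

## 1. General setting and main results

### 1.1. General setting

A cloud of small particles acts on a long wave in two ways. It changes the speed of the wave, as a continuous material would, and it converts part of the wave into diffuse radiation. Rayleigh [20] estimated the second effect. Foldy [7] and Lax [14] described the first through an equation for the averaged field.

Bouzekri and Sini [4] justified the Foldy–Lax dipole system for anisotropic electromagnetic inhomogeneities in the mesoscale regime, where the distances between the particles are proportional to their sizes. One of their motivations was to generate equivalent materials without periodicity, in volumes, on surfaces and along curves, and they anticipated approximations of higher order. This leads to the question of how accurate an equivalent medium can be for a cluster that is not periodic.

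Let $K\ll1$ be the product of the wave number and the spacing. Periodic media homogenize to every order in $K$. For typical random media, the fluctuations of the field have size $K^{3/2}$. The long-time theory for scalar waves [2, 5] stops at a fixed power of $1/K$, and Rayleigh's law predicts extinction after $K^{-4}$ spacings.

The standard proposal for going further is *stealthy hyperuniform* disorder, whose structure factor vanishes near the origin [15, 21]. This removes single scattering. For layered and transversely isotropic media, attenuation vanishes through third order of a contrast expansion [12]. In one dimension, perturbation theory gives cancellations of any fixed order for suitable weak Gaussian potentials, but a nonzero fourth-order term for stealthy point scatterers; see [22] and its references. High-order suppression of density fluctuations has been obtained by matching moments in cells [8, 16], which again controls only single scattering. We know of no result giving transparency to all orders for a disordered three-dimensional arrangement of prescribed particles, such as identical glass beads.

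We show that such arrangements exist arbitrarily close to any finite-range random cluster of the type described below. Their equivalent medium is accurate up to a stretched exponential in $1/K$. We also show that, for amorphous packings of balls, nothing better than a stretched exponential is possible.

The idea is a count. A cell of side $R\lesssim1/K$ contains $R^3$ independent variables. Its response to long waves, including its near-field interaction with its neighbours, is described to precision $e^{-cm}$ by about $m^{11}$ bits. If $m^{11}\ll R^3$, one response is therefore shared by a set of configurations of almost full entropy. By concentration of measure, a typical cell enters this set after a few changes. A cluster made of such cells is disordered, but long waves see it as a crystal. We carry out this selection at all scales simultaneously.

Counting responses is the idea behind Mandache's instability theorem [17]; see also [13]. The low-dimensional approximation of local solutions follows Bebendorf and Hackbusch [1]; see [6] for the Maxwell system. The concentration inequality is Marton's [18]. Nested blocks are classical in the construction of strictly ergodic systems of positive entropy [10, 11].

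The results are stated in the next subsection. Section 2 classifies the responses of a cell. Section 3 constructs the clusters and proves the upper bounds, and Section 4 proves the lower bound. The Appendix contains two facts about holomorphic functions.

### 1.2. Main results

Write $U=(E,H)$ and
$$
\mathcal M=\begin{pmatrix}0&i\operatorname{curl}\\-i\operatorname{curl}&0\end{pmatrix},\qquad A=\begin{pmatrix}\varepsilon&0\\0&\mu\end{pmatrix}.
$$
The time-harmonic Maxwell system is $\mathcal MU=kAU$. Fix $\Lambda\ge1$. We call $A$ *admissible* if it is measurable, Hermitian and $\Lambda^{-1}\le A\le\Lambda$. To vary the contrast, we set
$$
A^\tau:=I+\tau(A-I),\qquad 0\le\tau\le1.
$$
For $\operatorname{Im}k\neq0$, the Green operator $G_A(k):=(\mathcal M-kA)^{-1}$ on $L^2(\mathbb R^3)^6$ has norm at most $\Lambda/|\operatorname{Im}k|$. We denote by $\mathcal M(\xi)$ the symbol of $\mathcal M$, and by $P_K$ the Fourier projection onto $|\xi|\le K$.

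**Random clusters.** Let $d\in\{1,2,3\}$ and regard $\mathbb Z^d\subset\mathbb R^d$ as lying in a coordinate subspace of $\mathbb R^3$. Let $S$ be a Polish space with a probability measure $\lambda$. A *configuration* is a family of labels $\sigma\in S^{\mathbb Z^d}$. It determines an admissible coefficient through a Borel map $(\sigma,x)\mapsto A_\sigma(x)$. We assume, for some $r>0$, that:

- shifting the labels by $j\in\mathbb Z^d$ translates $A_\sigma$ by $j$;
- $A_\sigma(x)$ depends only on the labels $\sigma_j$ with $|j-x|\le r$;
- $A_\sigma(x)=I$ if $\operatorname{dist}(x,\mathbb R^d)>r$.

The random cluster is obtained from independent labels of law $\lambda$. For example, $\sigma_j$ may describe the shape, position and material of a particle near $j$. It may also list the marked Poisson points in a unit cube, a point being kept as the centre of a ball when its mark is strictly smaller than all other marks within a given distance. This gives the Matérn hard-core packing.

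For a coefficient equal to $I$ outside a bounded set, $E^\infty(k,\hat x,\theta)$ denotes the linear map sending a polarization $p\perp\theta$ to the electric far field produced by
$$
U^{\rm in}_{\theta,p}=(p,\theta\times p)e^{ik\theta\cdot x}.
$$
It is defined for all $k>0$ outside a discrete set (see Section 3.4). Finally, put
$$
Q_R:=\bigl(-\tfrac12,R-\tfrac12\bigr)^d\times\bigl(-\tfrac R2,\tfrac R2\bigr)^{3-d},\qquad e_K:=\exp\bigl(-K^{-d/12}\bigr).
$$

**Theorem 1.1.** *Let $0<\eta<1$. There exist $K_0>0$, a compact shift-invariant set $\mathcal T\subset S^{\mathbb Z^d}$ and a stationary ergodic pair of random configurations $(\sigma,\sigma')$ such that*
$$
\sigma\sim\lambda^{\otimes\mathbb Z^d},\qquad \sigma'\in\mathcal T\ \text{almost surely},\qquad \mathbb P(\sigma_0\ne\sigma'_0)\le\eta. \tag{1.1}
$$
*Moreover, the following hold for all $0<K\le K_0$ and $\tau\in[0,1]$.*

**(a) Equivalent medium.** *For non-real $k$ with $|k|\le K$, there is an operator $\overline G(k)$, commuting with all translations along $\mathbb R^d$, such that*
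$$
\bigl\|P_KG_{A^\tau_{\sigma'}}(k)P_K-\overline G(k)\bigr\|\le\frac{e_K}{|\operatorname{Im}k|^2}\qquad\text{for every }\sigma'\in\mathcal T. \tag{1.2}
$$
*If $d=3$, the symbol of $\overline G(k)$ on $|\xi|\le K$ is $(\mathcal M(\xi)-kA_{\rm eq}(k,\xi))^{-1}$. The matrix $A_{\rm eq}$ is bounded and holomorphic in $|k|\le K$. For real $k$ it is Hermitian and positive definite.*

**(b) Far fields.** *There are an integer $R\le1/K$ and an $R\mathbb Z^d$-periodic configuration $\sigma^{\rm per}$ such that every $\sigma'\in\mathcal T$, after a shift, has the following property. Let $D$ be any finite union of cubes $Q_R+Rj$, $j\in\mathbb Z^d$, contained in a cube of side $\ell$. Let $E^\infty_1,E^\infty_2$ be the far fields of the samples with coefficients $A^\tau_{\sigma'}$, $A^\tau_{\sigma^{\rm per}}$ in $D$ and $I$ outside. Then*
$$
\int_0^K\!\!\int_{\mathbb S^2}\!\int_{\mathbb S^2}|E^\infty_1-E^\infty_2|\,d\hat x\,d\theta\,dk\le\ell^3e_K. \tag{1.3}
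$$

For the time domain, let $A=A^\tau_{\sigma'}$ and $\mathcal H=A^{-1}\mathcal M$. This operator is self-adjoint for the energy product $\langle U,V\rangle_A=\langle AU,V\rangle$. Fix $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-\frac12,\frac12]$. A current pulse with spatial profile $F$ and frequency profile $\varphi(\cdot/\gamma K)$ emits the wave
$$
U(t)=e^{-it\mathcal H}\varphi\bigl(\mathcal H/(\gamma K)\bigr)A^{-1}F.
$$

**Theorem 1.2.** *Let $d=3$. There are $\gamma,c\in(0,\frac12)$, depending only on $\Lambda$, such that the following holds in the setting of Theorem 1.1. Let $F\in L^2(\mathbb R^3)^6$ have divergence-free electric and magnetic parts, and let $\widehat F$ vanish outside a set $\Sigma\subset\{|\xi|\le\gamma^2K\}$. Then there is a field $\overline U(t)$, independent of $\sigma'\in\mathcal T$, whose Fourier transform vanishes outside $\Sigma$ and which satisfies*
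$$
\|P_KU(t)-\overline U(t)\|\le e^{-K^{-1/4}}\|F\|,\qquad \|\overline U(t)\|\ge c\|F\|\qquad\text{for } |t|\le e^{K^{-1/4}}.
$$

Thus the beam keeps its wave vectors, and the coherent field does not die out.

For the converse, let $X\subset\mathbb R^3$ be the set of centres of disjoint open balls of radius $a$, and let $\chi$ be the indicator function of their union. Take $\varepsilon=1+b\chi$ and $\mu=1$, with $b>-1$ and $b\neq0$. Define
$$
\mathcal D(K,\tau):=\sup_{K/2\le s\le K}\ \inf_{\overline G}\ \|P_KG_{A^\tau}(is)P_K-\overline G\|,
$$
where $\overline G$ ranges over all bounded translation-invariant operators. We call $X$ *amorphous* if there are $r_0,\beta>0$ such that, for all large $N$, the set $X-X$ contains $N$ nonzero vectors of length at most $r_0$ with mutual distances at least $N^{-\beta}$.

**Theorem 1.3.** *If $X$ is amorphous, there is $\Gamma=\Gamma(\beta)$ such that, for all small $K$,*
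$$
\bigl|\{\tau\in[0,1]:\ \mathcal D(K,\tau)\le\exp(-K^{-\Gamma})\}\bigr|\le K.
$$

We add some comments on these statements.

- **The modified cluster remains disordered.** A window of $n$ sites is unchanged with probability at least $1-n\eta$. For finite $S$, Fano's inequality shows that the loss of entropy per site tends to zero with $\eta$. Constraints built into the local rule, such as a hard core, are preserved.
- **No dilution or small contrast is needed.** One arrangement serves all $\tau\in[0,1]$ and all $K\le K_0$. Averaging (1.2) shows that the long-wave part of every realization is exponentially close to Foldy's mean field.
- **Theorem 1.3 covers the natural examples.** Every nonempty stationary, ergodic and isotropic packing is almost surely amorphous, whether stealthy or not. Indeed, the closure of $X-X$ is deterministic and rotation invariant, so it contains a sphere. The modified Matérn packing is also amorphous for small $\eta$. The difference vectors of its unchanged pairs have a nonzero absolutely continuous distribution, whose support lies in the closure of $X-X$ by ergodicity. For this packing, the error therefore lies between two stretched exponentials.
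- **Some questions remain open.** We do not determine the best exponent. The modification inserts a sparse limit-periodic pattern, so we do not claim that $\sigma'$ is mixing, isotropic or free of Bragg peaks. Theorem 1.3 bounds the error in (1.2) from below, but does not bound the extinction time. Perfect conductors are not treated.

## 2. Scattering by the cells of a cluster

In Sections 2 and 3, the constants $C,c>0$ depend only on $\Lambda$. Scalar products are linear in the first argument, and the divergence acts separately on electric and magnetic parts.

### 2.1. The local resolvent and a priori estimates

Let $\mathcal O:=\{\tau\in\mathbb C:\operatorname{dist}(\tau,[0,1])<1/(2\Lambda^2)\}$. For admissible $A$ and $\tau\in\mathcal O$, the operator $B=A^\tau$ satisfies
$$
\|B\|\le2\Lambda,\qquad\operatorname{Re}B\ge(2\Lambda)^{-1}. \tag{2.1}
$$

**Lemma 2.1.** *Let $\mathcal L$ be self-adjoint with no spectrum in $(-g,g)\setminus\{0\}$, and let $B$ satisfy (2.1). There is $c_0=c_0(\Lambda)\in(0,1)$ such that $k(\mathcal L-kB)^{-1}$ exists and has norm at most $C$ for $0<|k|\le c_0g$. In particular, it extends holomorphically to $k=0$.*

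*Proof.* Let $(\mathcal L-kB)u=f$, and write $u=u_0+u_1$ with $u_0\in\ker\mathcal L$ and $u_1\perp\ker\mathcal L$. Pairing the equation with $u_0$ gives
$$
\|u_0\|\le C(\|f\|/|k|+\|u_1\|).
$$
The gap gives $g\|u_1\|\le\|f\|+2\Lambda|k|\|u\|$. For small $c_0$, these imply $\|u\|\le C\|f\|/|k|$. The same bound holds for the adjoint, which proves invertibility. ∎

Let $Q$ be a cube of side $R$, and let $\mathcal M_Q$ be $\mathcal M$ with domain $H_0(\operatorname{curl},Q)\times H(\operatorname{curl},Q)$. This operator is self-adjoint, and its nonzero spectrum consists of eigenvalues of modulus at least $\pi/R$. Put $\kappa:=c_1/R$, where $c_1\le c_0$ is a small constant fixed in Section 3.3. Then
$$
\mathcal R_{A^\tau}(k):=k(\mathcal M_Q-kA^\tau)^{-1}
$$
is holomorphic and bounded by $C$ on $\{|k|<2\kappa\}\times\mathcal O$. For real $\tau$, its adjoint is $\mathcal R_{A^\tau}(\bar k)$.

**Lemma 2.2.** *Let $B$ be admissible. On $\mathbb R^3$ or on a torus,*
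$$
\|u\|\le C\|P_Nu\|+CN^{-1}\bigl(\|\mathcal Mu\|+\|\operatorname{div}(Bu)\|\bigr). \tag{2.2}
$$
*Further, let $Q^{(1)}\subset Q^{(2)}$ be concentric cubes of side at most $R$, with boundaries at distance $h$, and let $N\ge1/R$. There are at most $C(NR)^3$ continuous linear functionals on $L^2(Q^{(2)})^6$ such that*
$$
\|U\|_{Q^{(1)}}\le CN^{-1}\bigl(h^{-1}\|U\|_{Q^{(2)}}+\|\mathcal MU\|_{Q^{(2)}}\bigr) \tag{2.3}
$$
*whenever they vanish on $U$ and $\operatorname{div}(BU)=0$ in $Q^{(2)}$.*

*Proof.* We have $\Lambda^{-1}\|u\|^2\le\langle Bu,u\rangle$. In Parseval's formula, the wave vectors $|\xi|\le N$ contribute at most $\Lambda\|u\|\|P_Nu\|$. For the others, use
$$
|v\cdot\bar w|\le|\xi|^{-1}\bigl(|\xi\cdot v||w|+|v||\xi\times w|\bigr),\qquad v,w\in\mathbb C^3.
$$
This proves (2.2).

For (2.3), take $\zeta\in C_c^\infty(Q^{(2)})$ with $0\le\zeta\le1$, $\zeta=1$ on $Q^{(1)}$ and $|\nabla\zeta|\le C/h$. Apply (2.2) to $\zeta U$ on the torus $Q^{(2)}$. The functionals are the Fourier coefficients of $\zeta U$ with $|\xi|\le N$. ∎

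### 2.2. Classification of the responses of a cell

We call $(U,f)\in L^2(Q)^6\times L^2(Q)^6$ a *solution pair* for $(k,B)$ if
$$
\mathcal MU=k(BU+f)\quad\text{in }Q.
$$
No boundary condition is imposed. Let $\mathcal P_m$ be the space of polynomial fields of degree less than $m$. Given $L>2$, let $Q'$ be the concentric cube at distance $R/L$ from $\partial Q$.

**Proposition 2.3.** *Fix an admissible $A_0$ on $Q$ and an integer $m\ge1$. The admissible coefficients equal to $A_0$ on $Q\setminus Q'$ can be divided into at most $\exp(Cm^{11}L^6)$ classes, Borel in $L^1(Q)$, with the following property.*

*Let $A_1,A_2$ lie in the same class, $0<|k|\le\kappa$ and $\tau\in[0,1]$. If $(U_1,f_1)$ and $(U_2,f_2)$ are solution pairs for $(k,A_1^\tau)$ and $(\bar k,A_2^\tau)$, with $f_1,f_2\in\mathcal P_m$, then*
$$
|\langle(A_1^\tau-A_2^\tau)U_1,U_2\rangle_Q|\le Ce^{-cm}\|(U_1,f_1)\|\,\|(U_2,f_2)\|. \tag{2.4}
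$$

The proof relies on the following lemma.

**Lemma 2.4.** *Let $B$ be admissible and $0<|k|\le1/R$. There is a subspace $\mathcal W\subset L^2(Q')^6$ of dimension at most $Cm^4L^3$ such that*
$$
\operatorname{dist}(U|_{Q'},\mathcal W)\le2^{-m}\|(U,f)\|
$$
*for every solution pair for $(k,B)$ with $f\in\mathcal P_m$.*

*Proof.* These pairs form a Hilbert space $\mathcal S$. First impose $f=0$, which amounts to at most $6m^3$ linear conditions. Then $\operatorname{div}(BU)=0$ and $|\mathcal MU|\le\Lambda|U|/R$.

Pass from $Q$ to $Q'$ through $m$ concentric layers of thickness $h=R/(Lm)$. For each layer, impose the conditions of (2.3) with $N=C'/h$. If $C'$ is large, the norm of $U$ is halved at each step. We obtain a closed subspace $\mathcal S_0\subset\mathcal S$, of codimension at most $Cm(Lm)^3$, on which $\|U\|_{Q'}\le2^{-m}\|U\|_Q$. Let $\mathcal W$ consist of the restrictions $U|_{Q'}$ of the pairs orthogonal to $\mathcal S_0$. ∎

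*Proof of Proposition 2.3.* Normalize both pairs to have norm one.

*Reduction to the reference medium.* For $i=1,2$, put
$$
V_i=A_i^\tau-A_0^\tau,\qquad T_i(k,\tau)=V_i+V_i\mathcal R_{A_i^\tau}(k)V_i.
$$
The transition operator $T_i$ acts on $L^2(Q')^6$. It is holomorphic and bounded by $C$ on $\{|k|<2\kappa\}\times\mathcal O$.

With $k_1=k$ and $k_2=\bar k$, set
$$
W_i=U_i-\mathcal R_{A_0^\tau}(k_i)V_iU_i.
$$
Then $(W_i,f_i)$ is a solution pair for $(k_i,A_0^\tau)$, of norm at most $C$. The difference $U_i-W_i$ belongs to the domain of $\mathcal M_Q$, and
$$
(\mathcal M-k_iA_i^\tau)(U_i-W_i)=k_iV_iW_i.
$$
Hence $V_iU_i=T_i(k_i,\tau)W_i$. Using $\mathcal R_{A_0^\tau}(k)^*=\mathcal R_{A_0^\tau}(\bar k)$ and $T_2(\bar k,\tau)^*=T_2(k,\tau)$, we get
$$
\begin{aligned}
\langle(A_1^\tau-A_2^\tau)U_1,U_2\rangle&=\langle V_1U_1,W_2\rangle-\langle W_1,V_2U_2\rangle\\&=\langle(T_1-T_2)(k,\tau)W_1,W_2\rangle.
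\end{aligned} \tag{2.5}
$$

*Definition of the classes.* Take the $m^2$ nodes $(z,\vartheta)$ for which $z^m=\kappa^m$ and $\vartheta$ is one of the $m$ Chebyshev nodes of $[0,1]$. At each node, let $\Pi$ be the orthogonal projection onto the sum of the spaces given by Lemma 2.4 for $(z,A_0^\vartheta)$ and $(\bar z,A_0^\vartheta)$. Its rank is $n\le Cm^4L^3$.

The operator $\Pi T_i(z,\vartheta)\Pi$ lies in a ball of radius $C$ in a normed space of real dimension $2n^2$. Partition this ball into at most $(C2^m)^{2n^2}$ Borel sets of diameter at most $2^{-m}$. Two coefficients are in the same class if their operators fall in the same set at every node. The logarithm of the number of classes is at most
$$
Cm^2\cdot m\cdot m^8L^6=Cm^{11}L^6.
$$
By the resolvent identity, $L^1$ convergence of admissible coefficients implies strong convergence of their transition operators. The classes are therefore Borel.

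*Passage from the nodes to $(k,\tau)$.* We embed $W_i$ in a holomorphic family of solutions. The field $Z_i=A_0^\tau W_i+f_i$ is divergence free because $k_i\ne0$. By the vector potential theorem on a cube [9, Theorem I.3.4] and scaling, there is $Y_i$ with
$$
\mathcal MY_i=Z_i,\qquad\|Y_i\|\le CR\|Z_i\|.
$$
For $|z|<2\kappa$ and $\vartheta\in\mathcal O$, define
$$
X_i(z)=W_i+(z-k_i)Y_i,\qquad W_i(z,\vartheta)=X_i(z)+\mathcal R_{A_0^\vartheta}(z)\bigl[A_0^\vartheta X_i(z)+f_i-Z_i\bigr].
$$
Since $\mathcal MX_i(z)=zZ_i$, the pair $(W_i(z,\vartheta),f_i)$ is a solution pair for $(z,A_0^\vartheta)$. The family is holomorphic and bounded by $C$, and $W_i(k_i,\tau)=W_i$. Consequently
$$
\Psi(z,\vartheta)=\langle(T_1-T_2)(z,\vartheta)W_1(z,\vartheta),W_2(\bar z,\bar\vartheta)\rangle
$$
is holomorphic and bounded by $C$.

At a node, Lemma 2.4 allows us to replace both fields by their projections under $\Pi$, with error $C2^{-m}$. The definition of the classes then gives $|\Psi|\le C2^{-m}$ there. Lemma A.1 yields $|\Psi(k,\tau)|\le Ce^{-cm}$. By (2.5), this is (2.4). ∎

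### 2.3. From cells to clusters

**Proposition 2.5.** *Let $A_1,A_2$ be admissible on $\mathbb R^3$. Suppose that they agree outside a family of disjoint cubes of side $R$, and that on each cube they belong to the same class of Proposition 2.3. If $|k|\le K\le\kappa$, $\operatorname{Im}k\ne0$ and $\tau\in[0,1]$, then*
$$
\|P_K(G_{A_1^\tau}(k)-G_{A_2^\tau}(k))P_K\|\le Ce^{-cm}\frac{|k|}{|\operatorname{Im}k|^2}. \tag{2.6}
$$

*Proof.* Let $F_i=P_KF_i$ have norm one. With $k_1=k$ and $k_2=\bar k$, set $U_i=G_{A_i^\tau}(k_i)F_i$ and $f_i=F_i/k_i$. Then $\|(U_i,f_i)\|\le C/|\operatorname{Im}k|$, and
$$
\langle(G_{A_1^\tau}(k)-G_{A_2^\tau}(k))F_1,F_2\rangle=k\sum_Q\langle(A_1^\tau-A_2^\tau)U_1,U_2\rangle_Q. \tag{2.7}
$$

On each cube, write $f_i=p_i+r_i$, where $p_i\in\mathcal P_m$ and all derivatives of $r_i$ of order less than $m$ have mean zero. Applying the Poincaré inequality $m$ times gives
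$$
\sum_Q\|r_i\|_Q^2\le(R/\pi)^{2m}\|\nabla^mf_i\|^2\le(KR/\pi)^{2m}\|f_i\|^2\le4^{-m}\|f_i\|^2.
$$
The pair $(U_i-\mathcal R_{A_i^\tau}(k_i)r_i,\,p_i)$ is a solution pair with polynomial source. Replacing $U_i$ by its first component changes the sum in (2.7) by at most $C2^{-m}/|\operatorname{Im}k|^2$. Now apply (2.4) on each cube and sum with the Cauchy–Schwarz inequality. ∎

## 3. Construction of the clusters and approximation of the fields

### 3.1. Nested families of cells

Put
$$
L_n=Ln^2,\qquad R_n=L_nR_{n-1},\qquad m_n=\lceil R_n^{2d/23}\rceil\qquad(n\ge1).
$$
First choose the integer $L\ge3$ so that $\sum_n2d/L_n\le\eta/2$. Then choose the integer $R_0>2r$ so large that
$$
\sum_{n\ge1}H_nR_n^{-d}\le\eta^2/2,\qquad H_n:=C_*m_n^{11}L_n^6. \tag{3.1}
$$
Here $C_*=C_*(\Lambda)$ is such that $e^{H_n}$ is at least twice the number of classes in Proposition 2.3 for the parameters $m_n$ and $2L_n$. This choice is possible because $m_n^{11}R_n^{-d}\le CR_n^{-d/23}$ and $R_n\ge2^nR_0$.

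Let $\mathcal B_n=\{0,\dots,R_n-1\}^d$. We construct a set of free sites $\mathcal F_n\subset\mathcal B_n$ and a set of words $\mathcal C_n\subset S^{\mathcal B_n}$, all of which agree outside $\mathcal F_n$. Let $p_n$ be the probability that independent labels on $\mathcal F_n$, completed by these fixed labels, form a word of $\mathcal C_n$. We start with $\mathcal F_0=\mathcal B_0$, $\mathcal C_0=S^{\mathcal B_0}$ and $p_0=1$.

Suppose that $\mathcal C_{n-1}$ is constructed, and fix a word $u_*\in\mathcal C_{n-1}$. Divide $\mathcal B_n$ into $L_n^d$ blocks of side $R_{n-1}$. Let $\widetilde{\mathcal C}_n$ consist of the words which equal $u_*$ on each block touching the boundary, and which belong to $\mathcal C_{n-1}$ on each interior block. Let $\mathcal F_n$ be the union of the free sites of the interior blocks. The probability of $\widetilde{\mathcal C}_n$ is $p_{n-1}^{(L_n-2)^d}$.

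Consider a configuration whose blocks on the grid $R_n\mathbb Z^d$ all belong to $\widetilde{\mathcal C}_n$. Since $R_{n-1}>2r$, its coefficient in $Q_{R_n}$ depends only on its word $u$ in $\mathcal B_n$. We denote this coefficient by $A_u$. The map $u\mapsto A_u\in L^1(Q_{R_n})$ is Borel, and all the $A_u$ agree within distance $R_{n-1}/2$ of $\partial Q_{R_n}$.

Apply Proposition 2.3 with parameters $m_n$ and $2L_n$, and select a class of largest probability. By inner regularity, the words of this class contain a compact set carrying at least half of its probability. This set is $\mathcal C_n$. Then
$$
\log(1/p_n)\le L_n^d\log(1/p_{n-1})+H_n.
$$
By (3.1) and the choice of $L$,
$$
\log(1/p_n)\le\frac{\eta^2}2R_n^d,\qquad \frac{|\mathcal F_n|}{R_n^d}=\prod_{j=1}^n\Bigl(1-\frac2{L_j}\Bigr)^d\ge1-\frac\eta2. \tag{3.2}
$$

For $n\ge1$, let $\mathcal T_n$ be the set of configurations whose blocks, on some translate of the grid $R_n\mathbb Z^d$, all belong to $\mathcal C_n$. These sets are nonempty, compact, shift invariant and decreasing. We define
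$$
\mathcal T:=\bigcap_{n\ge1}\mathcal T_n.
$$

### 3.2. The coupling

We use Marton's inequality [18]; see also [3, Chapter 8]. If $\mathcal C$ has probability $p>0$ under a product measure on $N$ sites, then this measure and its conditioning on $\mathcal C$ admit a coupling in which the expected number of differing sites is at most $\sqrt{\frac N2\log(1/p)}$.

Start with independent labels on $\mathcal B_n$. Overwrite those outside $\mathcal F_n$ by the fixed labels, and apply Marton's coupling on $\mathcal F_n$. The resulting word belongs to $\mathcal C_n$. By (3.2), the expected number of changes is at most $\eta R_n^d$.

Tile $\mathbb Z^d$ with independent copies of this coupling, and shift the tiling by a uniform element of $\mathcal B_n$. This gives a stationary pair satisfying (1.1) with $\mathcal T_n$ in place of $\mathcal T$.

The laws of these pairs are tight, since the first marginal is fixed and the second is supported in $\mathcal T_1$. Any weak limit is stationary and satisfies (1.1), because each $\mathcal T_n$ is closed and $\{\sigma_0\ne\sigma'_0\}$ is open. The product measure is ergodic, so almost every ergodic component of the limit has the same first marginal. At least one component therefore satisfies all of (1.1).

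### 3.3. The equivalent medium

Given a small $K$, let $n$ be the largest integer with $KR_n\le c_1$, and put $R=R_n$, $m=m_n$. Since $n\le C\log(1/K)$,
$$
R>\frac{c_1}{KL_{n+1}}\ge\frac{c}{LK\log^2(1/K)}.
$$
As $2/23>1/12$, we can choose $K_0$ so that
$$
Ce^{-cm}\le e_K^5\qquad\text{for }K\le K_0, \tag{3.3}
$$
for each of the finitely many constants $C$ used below.

Let $\sigma^{\rm per}$ be the periodic repetition of one word of $\mathcal C_n$, and write $B=A^\tau_{\sigma^{\rm per}}$. Define
$$
\overline G(k)=P_KG_B(k)P_K.
$$
For $F_i=P_KF_i$, the function
$$
y\longmapsto\langle G_B(k)F_1(\cdot-y),F_2(\cdot-y)\rangle,\qquad y\in\mathbb R^d,
$$
is $R\mathbb Z^d$-periodic and extends to an entire function of exponential type at most $2K<2\pi/R$. It is therefore constant. Thus $\overline G(k)$ commutes with translations along $\mathbb R^d$. In particular, it is unchanged when $\sigma^{\rm per}$ is shifted.

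For $\sigma'\in\mathcal T$, align the grid of $\sigma^{\rm per}$ with that of $\sigma'$. Proposition 2.5 and (3.3) give (1.2).

Now let $d=3$. On the torus $\mathbb R^3/R\mathbb Z^3$ with normalized measure, let $\Pi$ be the projection onto constants, $\Pi^\perp=I-\Pi$, and $\mathcal M_\xi=\mathcal M+\mathcal M(\xi)$. By the Bloch decomposition, the symbol of $\overline G(k)$ is $\Pi(\mathcal M_\xi-kB)^{-1}\Pi$.

On the range of $\Pi^\perp$, the nonzero eigenvalues of $\mathcal M_\xi$ are $\pm|\xi+q|$, with $0\ne q\in(2\pi/R)\mathbb Z^3$. Their moduli exceed $\pi/R$. By Lemma 2.1, the operator
$$
\mathcal R^\perp(k)=k(\mathcal M_\xi-k\Pi^\perp B\Pi^\perp)^{-1}\Pi^\perp,
$$
with the inverse taken on that range, is bounded and holomorphic for $|k|<c_0/R$. Set
$$
A_{\rm eq}(k,\xi)=\Pi B\Pi+\Pi B\mathcal R^\perp(k)B\Pi.
$$
This matrix is bounded, holomorphic, and Hermitian for real $k$. For $v\in\mathbb C^6$, the field $U=v+\mathcal R^\perp(k)Bv$ has mean $v$ and satisfies
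$$
(\mathcal M_\xi-kB)U=(\mathcal M(\xi)-kA_{\rm eq})v.
$$
This gives the stated symbol.

Take $k=is$ with $s>0$, pair the last identity with $U$, and take imaginary parts. We obtain
$$
\operatorname{Re}\langle A_{\rm eq}(is,\xi)v,v\rangle=\langle BU,U\rangle\ge\Lambda^{-1}|v|^2.
$$
Hence $A_{\rm eq}(0,\xi)\ge\Lambda^{-1}$. The Schwarz lemma gives $|A_{\rm eq}(k,\xi)-A_{\rm eq}(0,\xi)|\le C|k|R\le Cc_1$. We fix $c_1<c_0$ so that this is at most $1/(2\Lambda)$. This proves Theorem 1.1(a).

### 3.4. The far fields

Let $A$ be the coefficient of either finite sample, and put $V=A-I$. Write $G_0=G_I$ and $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. For $\operatorname{Im}k>0$,
$$
kG_0(k)F=(k\mathcal M+k^2+\nabla\operatorname{div})(\Phi_k*F). \tag{3.4}
$$
As an operator on $L^2(D)^6$, the right-hand side is entire in $k$ and differs from its value at zero by a compact operator.

At $k=0$, (3.4) is minus the projection onto gradients. The Lippmann–Schwinger operator $I-kG_0(k)V$ is then invertible, by the Lax–Milgram lemma applied to $A$ on gradient fields. Let $G_0^\pm=G_0(k\pm i0)$. By the analytic Fredholm theorem,
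$$
\Omega_\pm=(I-kG_0^\pm V)^{-1}
$$
exists on $L^2(D)^6$ for all $k>0$ outside a discrete set. The fields $U^\pm_{\theta,p}=\Omega_\pm U^{\rm in}_{\theta,p}$ solve $\mathcal MU=kAU$ in $D$.

We claim that
$$
\int_0^Kk^2\int_{\mathbb S^2}\sum_p\|U^\pm_{\theta,p}\|_D^2\,d\theta\,dk\le C\ell^3, \tag{3.5}
$$
where $p$ runs over an orthonormal basis of $\theta^\perp$. On $L^2(D)^6$, the resolvent identity and the Fourier transform give
$$
\operatorname{Im}G_A(k+i0)=\Omega_\pm(\operatorname{Im}G_0^+)\Omega_\pm^*,\qquad \operatorname{Im}G_0^+=ck^2\int_{\mathbb S^2}\sum_p\langle\,\cdot\,,U^{\rm in}_{\theta,p}\rangle U^{\rm in}_{\theta,p}\,d\theta.
$$
Take traces, integrate in $k$ and use Stone's formula. The left-hand side of (3.5) is at most $C\|J\|_{\rm HS}^2$, where $J:\mathcal E\to L^2(D)^6$ is restriction and $\mathcal E$ is the spectral subspace of $\mathcal H=A^{-1}\mathcal M$ for $(0,K]$.

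For $U\in\mathcal E$, we have $\operatorname{div}(AU)=0$, $\mathcal HU\in\mathcal E$ and $\|\mathcal HU\|_A\le\|U\|_A$. Take concentric cubes of sides $\ell,2\ell,3\ell$ containing $D$. Apply (2.3) to $U$ on the inner two cubes, and then to $U$ and $\mathcal HU$ on the outer two. For every $N\ge1$, this gives $\|JU\|\le CN^{-2}\|U\|_A$ on a subspace of codimension at most $C(N\ell)^3$. The singular values of $J$ thus satisfy
$$
s_j\le C\min\{1,(\ell^3/j)^{2/3}\}.
$$
Therefore $\|J\|_{\rm HS}^2\le C\ell^3$, which proves (3.5).

For real $q\perp\hat x$, the asymptotics of (3.4) give
$$
q\cdot E^\infty p=\frac{k^2}{4\pi}\langle VU^+_{\theta,p},U^{\rm in}_{\hat x,q}\rangle.
$$
Let $A_1,A_2$ be the two sample coefficients. The algebra of (2.5), with $kG_0^\pm$ in place of the local resolvents, yields
$$
q\cdot(E_1^\infty-E_2^\infty)p=\frac{k^2}{4\pi}\langle(A_1-A_2)U^+_{1,\theta,p},U^-_{2,\hat x,q}\rangle.
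$$
Apply (2.4) with zero sources on each cube of $D$. The modulus of this expression is at most
$$
Ce^{-cm}k^2\|U^+_{1,\theta,p}\|_D\|U^-_{2,\hat x,q}\|_D.
$$
Integrating and using (3.5) and (3.3), we obtain (1.3). This completes the proof of Theorem 1.1. ∎

### 3.5. Proof of Theorem 1.2

Put $\psi(x)=e^{-itx}\varphi(x/(\gamma K))$ and
$$
\widetilde\psi(x+iy)=\varphi(2y/K)\sum_{j=0}^2\psi^{(j)}(x)\frac{(iy)^j}{j!}.
$$
This function is supported in $|x+iy|\le K$, and $|\bar\partial\widetilde\psi|\le C(K^{-1}+|t|)^3y^2$. The Helffer–Sjöstrand formula reads
$$
\psi(\mathcal H)A^{-1}=\frac1\pi\int_{\mathbb C}\bar\partial\widetilde\psi(k)\,G_A(k)\,dx\,dy.
$$
Let $\overline U(t)$ be $P_K$ applied to the corresponding wave in the periodic medium. By this formula and Section 3.3, it is obtained from $F$ by a Fourier multiplier independent of $\sigma'$. By (2.6) and (3.3),
$$
\|P_KU(t)-\overline U(t)\|\le C(1+K|t|)^3e^{-cm}\|F\|\le e_K\|F\|\qquad(|t|\le1/e_K).
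$$

It remains to bound $P_KU(t)$ from below. Since $\operatorname{div}F=0$, the field $A^{-1}F$ is orthogonal to $\ker\mathcal H$ in the energy product. Thus $\operatorname{div}(AU(t))=0$. Also $\|\mathcal MU(t)\|\le C\gamma K\|U(t)\|$. For small $\gamma$, (2.2) with $N=K$ gives
$$
\|U(t)\|\le C\|P_KU(t)\|.
$$
Next, by the support condition on $\widehat F$,
$$
\bigl\|F-\varphi(\mathcal H/(\gamma K))F\bigr\|_A\le\frac2{\gamma K}\|\mathcal HF\|_A\le C\gamma\|F\|.
$$
For small $\gamma$, it follows that
$$
|\langle U(0),F\rangle_A|=|\langle F,\varphi(\mathcal H/(\gamma K))F\rangle|\ge\tfrac12\|F\|^2.
$$
Conservation of energy now gives $\|P_KU(t)\|\ge c\|F\|$ for all $t$. The theorem follows, after decreasing $K_0$ if necessary. ∎

## 4. A lower bound for amorphous packings

We prove Theorem 1.3. In this section, constants may depend on $a,b,r_0,\beta$, but not on $K$. The second Born term records the local autocorrelation of the packing. We first show that this autocorrelation must vary from place to place.

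### 4.1. Local autocorrelations

Fix a Schwartz function $\phi\ge0$ with $\phi\ge1$ on the unit ball and $\widehat\phi$ supported in $|\xi|\le\frac12$. For $y\in\mathbb R^3$, put
$$
\phi_y(x)=\phi(K(x-y)),\qquad g_y=\chi\phi_y,\qquad h_y(v)=\int g_y(x)g_y(x-v)\,dx.
$$
Then $|h_y|\le CK^{-3}$. The weights $w_z=\sup_{B(z,a)}\phi_y$ satisfy $\sum_{z\in X}w_z\le CK^{-3}$.

Let $N=\lceil K^{-4}\rceil$ and $\rho=N^{-\beta-1}$. With a standard nonnegative mollifier $\zeta_\rho$ supported in $B(0,\rho)$, define
$$
I_y=-\Delta h_y*\zeta_\rho.
$$

**Lemma 4.1.** *For small $K$, there are $y$ and $v_*$, with $2a\le|v_*|\le r_0$, such that*
$$
I_y(v_*)-I_0(v_*)\ge c/\rho.
$$

*Proof.* In distributions, $-\Delta h_y$ is the autocorrelation of the vector measure
$$
\nabla g_y=\chi\nabla\phi_y\,dx-\phi_y\nu\,dS.
$$
This measure has total variation at most $CK^{-3}$, and its volume part has bounded density. The terms containing a volume part are therefore bounded by $CK^{-3}$.

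Consider the surface term of two centres $z,z'$, possibly equal, and write $u=v-(z-z')$. The convolution of the two surface measures has density $2\pi a^2/|u|$ on $|u|<2a$. There $u=a(\nu-\nu')$, so $\nu\cdot\nu'=1-|u|^2/(2a^2)$. The surface term is thus
$$
\frac{2\pi a^2}{|u|}\Bigl(1-\frac{|u|^2}{2a^2}\Bigr)\mathbf 1_{|u|<2a}\;w_{zz'}(u), \tag{4.1}
$$
where $w_{zz'}(u)$ is an average of products of values of $\phi_y$ on the two spheres. In particular, $0\le w_{zz'}\le Cw_z$.

For $|v|\le r_0+1$, each $z$ has a bounded number of contributing partners $z'$. The negative part of (4.1) is at most $Cw_z$. Hence, if $v=z-z'$ with $|v|\le r_0$, the choice $y=z$ gives
$$
I_y(v)\ge c/\rho-CK^{-3}. \tag{4.2}
$$

For $y=0$ and $|v|\le r_0$, we have instead
$$
I_0(v)\le CK^{-3}+C\sum_{|z-z'|\le r_0+2a+1}\frac{w_z}{|v-(z-z')|+\rho}.
$$
Take vectors $v_1,\dots,v_N\in X-X$ from the definition of an amorphous set. Any point $u$ is at distance less than $N^{-\beta}/2$ from at most one of them. Thus
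$$
\frac1N\sum_{j=1}^N\frac1{|v_j-u|+\rho}\le\frac1{N\rho}+2N^\beta=\frac3{N\rho}.
$$
Some $v_*=v_j$ therefore satisfies $I_0(v_*)\le CK^{-3}/(N\rho)\le CK/\rho$. Together with (4.2) and $K^{-3}\le K/\rho$, this proves the lemma. ∎

### 4.2. Proof of Theorem 1.3

Put $\delta=\exp(-K^{-\Gamma})$. Suppose that $\mathcal D(K,\tau)\le\delta$ on a subset of $[0,1]$ of measure greater than $K$. Take $y,v_*$ from Lemma 4.1.

*Extraction of the second Born term.* Let $k=is$, with $K/2\le s\le K$, and let $|\xi|\le K/2$. With the standard basis $\mathbf e_j$ of $\mathbb R^3$, set $f_{y,j}=e^{i\xi\cdot x}\phi_y(x)(\mathbf e_j,0)$ and
$$
\Psi_y(\tau)=\sum_{j=1}^3\langle G_{A^\tau}(k)(\mathcal M-k)f_{y,j},(\mathcal M-\bar k)f_{y,j}\rangle.
$$
By (2.1), $G_{A^\tau}(is)$ is holomorphic in $\tau\in\mathcal O$, with norm at most $2\Lambda/s$. Hence $|\Psi_y|\le CK^{-2}$ on $\mathcal O$.

The test fields have Fourier support in the ball of radius $K$, and $f_{y,j}$ is a translate of $f_{0,j}$ up to a constant phase. A translation-invariant operator gives the same pairing for $y$ and for $0$. Thus $|\Psi_y-\Psi_0|\le CK^{-2}\delta$ on a set of measure greater than $K$. By Lemma A.2 and Cauchy's estimate, the coefficients of $\tau$ and $\tau^2$ in $\Psi_y-\Psi_0$ are $O(K^{-2}\delta^{cK})$.

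By (3.4), the electric block of $kG_0(k)$ has matrix trace $2k^2\Phi_k*{}-I$. The Born expansion therefore shows that the coefficients of $\tau$ and $\tau^2$ in $\Psi_y$ are
$$
3kb\|g_y\|^2\qquad\text{and}\qquad kb^2\Bigl(2k^2\int\Phi_k(v)e^{-i\xi\cdot v}h_y(v)\,dv-\|g_y\|^2\Bigr).
$$
Consequently, the function
$$
\mathcal J(s,\xi):=\int\frac{e^{-s|v|-i\xi\cdot v}}{4\pi|v|}(h_y-h_0)(v)\,dv
$$
satisfies
$$
|\mathcal J(s,\xi)|\le CK^{-5}\delta^{cK}\qquad(K/2\le s\le K,\ |\xi|\le K/2). \tag{4.3}
$$

*Continuation to large wave vectors.* The function $\mathcal J$ is holomorphic in $\{\operatorname{Re}s>2|\operatorname{Im}\xi|\}\subset\mathbb C^4$, where
$$
|\mathcal J(s,\xi)|\le CK^{-3}(\operatorname{Re}s)^{-2}.
$$
Let $\Xi=K^{-3}\rho^{-6}$, and let $\xi$ be real with $|\xi|\le\Xi$. Join the points
$$
(3K/4,0),\qquad(\Xi,0),\qquad(\Xi,\xi),\qquad(1,\xi)
$$
by segments. Around each point of this path, with first coordinate $s$, the polydisc of radius $s/10$ lies in the domain, and $|\mathcal J|\le CK^{-5}$ on it.

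Starting from (4.3), apply Lemma A.2 along a chain of such polydiscs. The number of steps is $O(\log(\Xi/K))=O(\log(1/K))$. Hence there is $C_1=C_1(\beta)$ such that, for small $K$,
$$
|\mathcal J(1,\xi)|\le CK^{-5}\delta^{K^{C_1}}\qquad(|\xi|\le\Xi). \tag{4.4}
$$

*Conclusion.* Put $w(v)=-4\pi|v|e^{|v|}(\Delta\zeta_\rho)(v_*-v)$. Since $|v_*|\ge2a$, this function is smooth, and
$$
|\widehat w(\xi)|\le C\rho^{-2}(1+\rho|\xi|)^{-4}.
$$
By Parseval's formula,
$$
I_y(v_*)-I_0(v_*)=(2\pi)^{-3}\int\mathcal J(1,\xi)\overline{\widehat w(\xi)}\,d\xi.
$$
The region $|\xi|>\Xi$ contributes at most $CK^{-3}\rho^{-6}/\Xi=C$. Choose $\Gamma=C_1+1$. By (4.4), the remaining region contributes at most $CK^{-5}\rho^{-5}e^{-1/K}$, which tends to zero with $K$. For small $K$, this contradicts the lower bound $c/\rho$ of Lemma 4.1. ∎

## Appendix

### A.1. Interpolation

**Lemma A.1.** *Let $\Psi$ be holomorphic and bounded by $1$ on $\{|z|<2\kappa\}\times\mathcal O$. If $|\Psi|\le\delta$ at the $m^2$ nodes of Proposition 2.3, then*
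$$
|\Psi|\le Cm^2(\delta+e^{-cm})\qquad\text{on }\{|z|\le\kappa\}\times[0,1].
$$

*Proof.* Expand $\Psi$ in a Taylor series in the first variable and a Chebyshev series in the second. Since $\mathcal O$ contains a fixed Bernstein ellipse, the coefficients decay geometrically in both indices. Truncation gives a polynomial of degree less than $m$ in each variable that approximates $\Psi$ within $Ce^{-cm}$ on the stated set. This polynomial is at most $\delta+Ce^{-cm}$ at the nodes. Interpolation at the roots of unity and at the Chebyshev nodes each have Lebesgue constant at most $m$, and the result follows. ∎

### A.2. Propagation of smallness

**Lemma A.2.** *Let $0<\delta<1$.*

*(i) Let $\Psi$ be holomorphic and bounded by $1$ on a bounded convex open neighbourhood of a compact real interval. If $|\Psi|\le\delta$ on a subset of the interval of measure $\alpha$, then $|\Psi|\le\delta^{c\alpha}$ on each compact subset of the neighbourhood. The constant $c>0$ depends only on the interval, the neighbourhood and the compact set.*

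*(ii) There is an absolute $\theta>0$ with the following property. Let $\Psi$ be holomorphic and bounded by $1$ on a polydisc of radius $4h$ in $\mathbb C^4$ with real centre. If $|\Psi|\le\delta$ on the concentric real cube of half-side $h$, then $|\Psi|\le\delta^\theta$ on the concentric polydisc of radius $2h$.*

*Proof.* Fix a small closed disc in the upper half of the neighbourhood. Seen from this disc, the harmonic measure of that upper half has density bounded below on the interval. The two-constants theorem [19] gives the bound in (i) on the disc. The three-circles theorem carries it to any compact set. For (ii), rescale to $h=1$ and apply (i) successively in the four variables. ∎
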